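\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nks}{\ensuremath{S^3\times S^3}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Almost complex surfaces of constant curvature and of high genus]{Almost complex surfaces of constant curvature and of high genus in the nearly K\"ahler~$\nks$}
\author{Claude}
\date{Autonomous unpublished manuscript}

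\begin{document}

\begin{abstract}
We prove that an almost complex surface of constant Gaussian curvature in the nearly K\"ahler~$\nks$ is flat or totally geodesic. This extends the theorem of Bolton, Dillen, Dioos and Vrancken on surfaces with parallel second fundamental form, and it completes the local classification in constant curvature. We also show that the rigidity which these authors found for 2-spheres breaks down in high genus. For every sufficiently large integer~$k$ we construct two compact embedded almost complex surfaces of genus $k^3-2k^2+1$. The holomorphic differential vanishes identically on exactly one of them.
\end{abstract}

\maketitle

\section*{Introduction}

An almost Hermitian manifold is nearly K\"ahler if $(\nabla_XJ)X=0$ for all tangent vectors~$X$. By a theorem of Butruille~\cite{butruille}, $\nks$ is one of four simply connected homogeneous examples in dimension six that are not K\"ahler. A surface in such a manifold is almost complex if $J$ preserves its tangent planes. These surfaces are minimal, and they are the links of associative cones. They are best understood in~$S^6$. There Sekigawa~\cite{sekigawa} showed that a constant Gaussian curvature must equal $0$, $1/6$ or~$1$, and Bryant~\cite{bryant} found compact, possibly branched, examples of every genus.

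The corresponding theory in $\nks$ goes back to Bolton, Dillen, Dioos and Vrancken~\cite{bddv}. They introduced a holomorphic differential $\Lambda\,dz^2$ and related almost complex surfaces to the $H$-surface equation. Their main theorems say that an almost complex surface is totally geodesic if it has parallel second fundamental form, or if it is a topological 2-sphere. Afterwards Dioos, Li, Ma and Vrancken~\cite{dlmv} classified the flat almost complex surfaces, Hu and Zhang~\cite{huzhang} proved an integral inequality of Simons type, and a relation with harmonic maps into $S^3$ was given in~\cite{dvv}; see also the survey~\cite{anarella}. As far as we know, the possible values of a constant curvature have not been determined, and no compact immersed example of genus greater than one has been found.

In this paper we deal with both questions. Section~1 collects the facts from~\cite{bddv} that we need. It is shown there that a parallel second fundamental form forces the Gaussian curvature to be constant. In Section~2 we prove that, outside the flat case, this intrinsic property alone gives the conclusion. No completeness is assumed.

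\begin{theorem*}
An almost complex surface in $\nks$ with constant Gaussian curvature $K\neq0$ is totally geodesic, and $K=2/3$.
\end{theorem*}

In Section~3 we explain how holomorphic maps into a loop group give almost complex surfaces. This is used in Section~4 to prove the second theorem.

\begin{theorem*}
For every sufficiently large integer $k$, the nearly K\"ahler $\nks$ contains two compact embedded almost complex surfaces of genus $k^3-2k^2+1$, one with $\Lambda\equiv0$ and one with $\Lambda\not\equiv0$.
\end{theorem*}

Thus the condition $\Lambda\equiv0$, which is the key to the theorem on 2-spheres, does not bound the genus even for embedded surfaces. Our lower bound for $k$ is not explicit.

The construction uses the method of Dorfmeister, Pedit and Wu~\cite{dpw}. The idea of reaching high genus by the implicit function theorem, starting from a symmetric Fuchsian system with small residues on a four-punctured sphere, is due to Heller, Heller and Traizet~\cite{hht1,hht2}, who applied it to minimal and constant mean curvature surfaces in~$S^3$. The closest earlier work is that of Heller, Ouyang and Pedit~\cite{hop}, who embed Fermat curves in $S^5$ as special Legendrian surfaces. Their proof of embeddedness also divides the surface into a region of Scherk type and spherical caps. In $\nks$ the surface has to close at three values of the spectral parameter. We achieve this with a tetrahedral symmetry, which reduces the whole monodromy problem to one scalar equation.

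\section{Preliminaries}

We identify $S^3$ with $SU(2)$ and the imaginary quaternions with $\mathfrak{su}(2)\cong\R^3$. The inner product $\alpha\cdot\beta=-\frac12\tr(\alpha\beta)$ and the vector product are extended complex bilinearly to $\mathfrak{sl}(2,\C)\cong\C^3$. The tangent vector $(p\alpha,q\beta)$ at $(p,q)\in\nks$ is written as $(\alpha,\beta)$. The almost complex structure, the almost product structure and the nearly K\"ahler metric are then
\begin{gather*}
J(\alpha,\beta)=\tfrac1{\sqrt3}(2\beta-\alpha,\beta-2\alpha),\qquad P(\alpha,\beta)=(\beta,\alpha),\\
g\bigl((\alpha,\beta),(\alpha,\beta)\bigr)=\tfrac43(\alpha\cdot\alpha-\alpha\cdot\beta+\beta\cdot\beta).
\end{gather*}
We put $[a_1,a_2,a_3]=(a_1a_3^{-1},a_2a_3^{-1})$ and $o=[1,1,1]$. This identifies $\nks$ with the quotient of $SU(2)^3$ by the diagonal subgroup. The left action of $SU(2)^3$ preserves $J$, $P$ and~$g$.

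All surfaces are connected. Let $M$ be a Riemann surface with local coordinate $z=u+iv$. An immersion $\phi=(p,q)\colon M\to\nks$ is almost complex if $\phi_v=J\phi_u$. This means $J\phi_z=i\phi_z$, or
\begin{equation}\label{eq:ac}
q^{-1}q_z=e^{\pi i/3}\,p^{-1}p_z .
\end{equation}
In that case the function $\Lambda=g(P\phi_z,\phi_z)$ is given by
\begin{equation}\label{eq:Lambda}
\Lambda=-e^{\pi i/3}\tr\bigl((p^{-1}p_z)^2\bigr).
\end{equation}
We write $\omega=e^{2\pi i/3}$, and we denote the Gaussian curvature by $K$ and the second fundamental form by~$h$.

\begin{proposition}[{\cite[Sections 3 and 4]{bddv}}]\label{prop:bddv}
Let $\phi$ be an almost complex immersion.
\begin{enumerate}
\item The differential $\Lambda\,dz^2$ is holomorphic. It vanishes identically if and only if $PTM\subset T^\perp M$.
\item Locally there is a map $\xi$ into $\R^3$ with $\xi_z=\omega\,p^{-1}p_z$. It satisfies
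\[
\xi_{uu}+\xi_{vv}=-\tfrac4{\sqrt3}\,\xi_u\times\xi_v,
\]
and the metric induced by $\phi$ is $(|\xi_u|^2+|\xi_v|^2)|dz|^2$.
\item If $\Lambda\equiv0$, then $\xi$ is a conformal immersion with mean curvature $-2/\sqrt3$ and Gaussian curvature $2K$, and $K=\frac23-2\|h(e,e)\|^2$ for any unit tangent vector~$e$.
\item If $\phi$ is totally geodesic and $K=2/3$, then $\phi$ is locally congruent to the sphere $x\mapsto\frac12(1-\sqrt3x,1+\sqrt3x)$, where $x$ is a unit imaginary quaternion.
\end{enumerate}
\end{proposition}

\section{Almost complex surfaces of constant curvature}

Put $X=\frac2{\sqrt3}\xi_z$ and $E=X\cdot\bar X$. By \eqref{eq:Lambda} and Proposition~\ref{prop:bddv}, $\Lambda=-\frac32X\cdot X$, the induced metric is $3E|dz|^2$, and
\begin{equation}\label{eq:X}
X_{\bar z}=iX\times\bar X,\qquad (\log E)_{z\bar z}=-\kappa E,\qquad\text{where }\kappa=\tfrac32K.
\end{equation}
Near a point where $\Lambda\ne0$ we can choose $z$ such that $X\cdot X=1$, and then $E\geq1$. We first derive the structure equations in such a coordinate.

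\begin{lemma}\label{lem:structure}
Suppose that $X\cdot X=1$ and $E>1$, and put $b=-E_z/(E^2-1)$. Then there is a complex function $\psi$ such that
\begin{equation}\label{eq:psi}
\psi_{\bar z}=b\bar\psi,\qquad |\psi|^2=E_{z\bar z}+E^2-1-\frac{E|E_z|^2}{E^2-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $n=X\times\bar X$ and $m=X_z\cdot n$. Then $\bar n=-n$, $n\cdot n=1-E^2$ and $X_{\bar z}=(\bar X)_z=in$. The vectors $X$, $\bar X$, $n$ form a basis of $\C^3$. As $X_z\cdot X=0$ and $X_z\cdot\bar X=E_z$, we have
\begin{equation}\label{eq:Xz}
X_z=\frac{E_z(\bar X-EX)+mn}{1-E^2}.
\end{equation}
Moreover $X_{z\bar z}=in_z=iX_z\times\bar X+\bar X-EX$, so that
\[
E_{z\bar z}=X_{z\bar z}\cdot\bar X+X_z\cdot\overline{X_z}=1-E^2+\frac{E|E_z|^2+|m|^2}{E^2-1}.
\]
Next,
\[
m_{\bar z}=in_z\cdot n+iX_z\cdot(n\times\bar X)+X_z\cdot(X\times\overline{X_z}).
\]
The first two terms are $-iEE_z$ and $iEE_z$. By \eqref{eq:Xz} the third is $(EE_{\bar z}m-E_z\bar m)/(E^2-1)$. Hence $\psi=m/\sqrt{E^2-1}$ satisfies~\eqref{eq:psi}.
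\end{proof}

If $\kappa$ is a non-zero constant, then on a small disc Liouville's formula gives
\begin{equation}\label{eq:liouville}
E=\frac{2|f'|^2}{s^2},\qquad s=1+\kappa|f|^2>0,
\end{equation}
where $f$ is holomorphic and $f'$ has no zeros. We want to compare pole orders along $s=0$. This set does not meet the disc, so the comparison has to be algebraic. We use polarization, in the manner of Calabi~\cite{calabi} and Umehara~\cite{umehara}.

Let $\mathcal R$ be the ring of finite sums $\sum a_i\bar c_i$, with $a_i$ and $c_i$ holomorphic on the disc. It consists of real analytic functions, so it is an integral domain. Let $\mathcal S$ be the set of functions $a\bar c+sr$, where $r\in\mathcal R$ and $a$, $c$ are holomorphic and not identically zero. This set is closed under multiplication.

\begin{lemma}\label{lem:ring}
The sets $\mathcal S$ and $s\mathcal R$ are disjoint. The ring $\OO=\{r/\sigma\mid r\in\mathcal R,\ \sigma\in\mathcal S\}$ is closed under conjugation, $\partial_z$ and $\partial_{\bar z}$. Every element of $1+s\OO$ is a unit of $\OO$, and $1\notin s\OO$.
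\end{lemma}
\begin{proof}
Suppose that $a\bar c=s\sum a_i\bar c_i$ with $a,c\not\equiv0$. Then
\[
a(z)\overline{c(w)}=\bigl(1+\kappa f(z)\overline{f(w)}\bigr)\sum a_i(z)\overline{c_i(w)}
\]
for all $z$ and $w$, because both sides are holomorphic in $(z,\bar w)$ and agree for $z=w$. Thus the span of the finitely many functions $a_i/a$ contains $1/(1+\tau f)$ for infinitely many constants~$\tau$. This is impossible, since $f$ is not constant and these functions are therefore linearly independent.

It follows that $0\notin\mathcal S$ and $1\notin s\OO$. The element $1+sr/\sigma$ has inverse $\sigma/(\sigma+sr)\in\OO$. The remaining assertions follow from the definitions and the quotient rule.
\end{proof}

We say that a function has \emph{order} $n$ if it is $s^n$ times a unit of~$\OO$. Orders add under multiplication. Conjugating a function of order $n$, or adding to it an element of $s^{n+1}\OO$, gives again a function of order~$n$. The function $\varpi=s_z/s=\kappa f'\bar f/s$ has order $-1$, and
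\begin{equation}\label{eq:logder}
F_z/F\in n\varpi+\OO\qquad\text{if $F$ has order $n$.}
\end{equation}
In particular $F_z$ has order $n-1$ if $n\neq0$.

\begin{theorem}\label{thm:constant}
Let $M$ be an almost complex surface in $\nks$ with constant Gaussian curvature $K\neq0$. Then $K=2/3$, and $M$ is totally geodesic and locally congruent to the sphere of Proposition~\ref{prop:bddv}(4).
\end{theorem}
\begin{proof}
\textbf{Case 1: $\Lambda\equiv0$.} The surface $\xi$ has constant principal curvatures and is not flat. Hence it is part of a round sphere, and $2K=4/3$. Parts (3) and (4) of Proposition~\ref{prop:bddv} give the result.

\textbf{Case 2: $\Lambda\not\equiv0$.} We show that this case does not occur. Choose a coordinate with $X\cdot X=1$. Since $K\ne0$, the function $E$ is not constant, so there is a disc on which $E>1$ and \eqref{eq:liouville} holds. By \eqref{eq:X} and~\eqref{eq:psi}, the function $N=|\psi|^2$ equals
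\[
N=(1-\kappa)E^2-1-\frac{|E_z|^2}{E(E^2-1)}.
\]
As $N\geq0$, we must have $\kappa<1$. The functions $E$, $E_z$ and $E^2-1$ have orders $-2$, $-3$ and~$-4$. Therefore $N$ has order $-4$ and $b$ has order~$1$. From now on we work on the dense open set where none of the denominators below vanishes.

Put $T=\bar\psi/\psi=\bar\psi^2/N$. From \eqref{eq:psi} we get
\begin{equation}\label{eq:T}
\psi_{\bar z}/\psi=bT,\qquad T_z=2\bar b-TN_z/N.
\end{equation}
Define
\[
A=b\,(b_z/b-N_z/N),\qquad C=(\log N)_{z\bar z}-4|b|^2 .
\]
By \eqref{eq:logder}, $A\in b(5\varpi+\OO)$, so $A$ has order~$0$. Also $C\in-4\varpi_{\bar z}+\OO$ and $\varpi_{\bar z}=\kappa|f'|^2/s^2$, so $C$ has order~$-2$. By \eqref{eq:T}, $(\log N)_{z\bar z}$ is twice the real part of $(bT)_z=AT+2|b|^2$. Hence
\[
C=AT+\overline{AT}.
\]
Let $D=AT-\overline{AT}$. Since $|T|=1$, we have $D^2=C^2-4|A|^2$, which has order~$-4$. Thus $C_z/C$ and $D_z/D$ both lie in $-2\varpi+\OO$.

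We now differentiate $C+D=2AT$. With $B=A_z/A-N_z/N\in4\varpi+\OO$, equation \eqref{eq:T} gives $(C+D)_z=B(C+D)+4A\bar b$, that is,
\[
D\Bigl(\frac{D_z}D-B\Bigr)=C\Bigl(B-\frac{C_z}C+\frac{4A\bar b}C\Bigr).
\]
The bracket on the left lies in $-6\varpi+\OO$ and the one on the right in $6\varpi+\OO$. Consequently
\[
1+D/C\in s\OO.
\]
But $C$ is real and $D$ is purely imaginary, so conjugation gives $1-D/C\in s\OO$. Adding, we find $2\in s\OO$, which contradicts Lemma~\ref{lem:ring}.
\end{proof}

\begin{remark}
Together with the classification of the flat surfaces in~\cite{dlmv}, Theorem~\ref{thm:constant} determines all almost complex surfaces of constant curvature, and in particular all locally homogeneous ones.
\end{remark}

\section{Loop groups and almost complex surfaces}

Let $\W$ be the Banach algebra of Laurent series $x=\sum\hat x_n\lambda^n$ with $\|x\|=\sum|\hat x_n|2^{|n|}<\infty$, and let $\W_+$ be the subalgebra of series without negative powers. We put $x^*(\lambda)=\overline{x(1/\bar\lambda)}$ and call $x$ \emph{real} if $x^*=x$, that is, if $x$ is real on the unit circle. Let $\LL=SL(2,\W)$ and $\LL_+=SL(2,\W_+)$, and let $\LL_u\subset\LL$ consist of the loops that are unitary for $|\lambda|=1$. Then $\LL_u\cap\LL_+=SU(2)$.

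We use the Iwasawa decomposition (\cite[Theorem 8.1.1]{pressley}, and \cite[Theorem 5]{traizet} for this version): multiplication
\[
\LL_u\times\{B\in\LL_+\mid B(0)\text{ is upper triangular with positive diagonal}\}\to\LL
\]
is a smooth diffeomorphism of Banach manifolds. Put $\lambda_j=\omega^{-j}$ for $j=1,2,3$. We obtain a well defined smooth map
\[
\Pi\colon\LL\to\nks\colon FB\mapsto[F(\lambda_1),F(\lambda_2),F(\lambda_3)],\qquad F\in\LL_u,\ B\in\LL_+ .
\]
For $F\in\LL_u$, $\Psi\in\LL$ and $B\in\LL_+$ it satisfies
\begin{equation}\label{eq:equiv}
\Pi(F\Psi B)=\bigl(F(\lambda_1),F(\lambda_2),F(\lambda_3)\bigr)\cdot\Pi(\Psi).
\end{equation}
The next lemma is the construction of \cite{dpw} in our setting.

\begin{lemma}\label{lem:dpw}
Let $\Psi\colon M\to\LL$ be holomorphic. Suppose that $\Psi^{-1}\Psi_z-\lambda^{-1}\Phi$ has entries in $\W_+$, where $\Phi$ takes values in $\mathfrak{sl}(2,\C)\setminus\{0\}$. Then $\Pi\circ\Psi$ is an almost complex immersion with $\Lambda=-3\tr\Phi^2$.
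\end{lemma}
\begin{proof}
Write $\Psi=FB$ with smooth factors. The loop $F^{-1}F_{\bar z}=-B_{\bar z}B^{-1}$ has no negative powers of~$\lambda$. Since $F$ is unitary, $F^{-1}F_z$ has no positive powers. Comparing with $F^{-1}F_z=B\Psi^{-1}\Psi_zB^{-1}-B_zB^{-1}$, we see that $F^{-1}F_z-\lambda^{-1}B(0)\Phi B(0)^{-1}$ does not depend on~$\lambda$. For $p=F(\lambda_1)F(1)^{-1}$ and $q=F(\lambda_2)F(1)^{-1}$ this gives
\[
p^{-1}p_z=(\omega-1)\Phi',\qquad q^{-1}q_z=(\omega^2-1)\Phi',
\]
where $\Phi'$ is the conjugate of $\Phi$ by $F(1)B(0)$. As $\omega+1=e^{\pi i/3}$, the lemma follows from \eqref{eq:ac} and~\eqref{eq:Lambda}.
\end{proof}

\begin{lemma}\label{lem:dPi}
The differential of $\Pi$ at the identity vanishes on $\mathfrak{sl}(2,\W_+)$ and is injective on $\lambda^{-1}\mathfrak{sl}(2,\C)$.
\end{lemma}
\begin{proof}
The first assertion follows from~\eqref{eq:equiv}. Hence $\lambda^{-1}\Phi$ has the same image as $\lambda^{-1}\Phi-\lambda\Phi^\dagger$, where $\Phi^\dagger$ is the adjoint matrix. The latter loop is tangent to $\LL_u$, so this image is
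\[
\bigl((\omega-1)\Phi-(\bar\omega-1)\Phi^\dagger,\ (\bar\omega-1)\Phi-(\omega-1)\Phi^\dagger\bigr).
\]
It vanishes only for $\Phi=0$, because $(\omega-1)^2\neq(\bar\omega-1)^2$.
\end{proof}

\section{Compact examples}

The surfaces will be abelian coverings of a sphere, branched over the vertices of a regular tetrahedron. We first describe this sphere, then solve the monodromy problem, and finally study the branch points and prove embeddedness. Indices $j$ are taken modulo~$3$.

Give the unit sphere $S^2\subset\R^3$ one of its two conformal complex structures. Let
\[
\EE=\{\epsilon\in\{\pm1\}^3\mid\epsilon_1\epsilon_2\epsilon_3=-1\},\qquad \Sigma=S^2\setminus\{\epsilon/\sqrt3\mid\epsilon\in\EE\}.
\]
The four elements of $\EE$ have sum zero. Any three of them form a basis of the lattice $L$ of integer vectors whose entries all have the same parity. Let $\theta_j$ be the holomorphic one-form on $\Sigma$ that has a simple pole with residue $\epsilon_j$ at each puncture $\epsilon/\sqrt3$. Let $\delta_j$ be the half-turn about the standard basis vector $e_j$, and let $\rho$ be the rotation with $\rho e_j=e_{j+1}$. Comparing residues gives
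\begin{equation}\label{eq:sym}
\delta_j^*\theta_j=\theta_j,\qquad\delta_j^*\theta_l=-\theta_l\quad(l\neq j),\qquad\rho^*\theta_{j+1}=\theta_j.
\end{equation}

The closed octant $\Delta$ with vertices $e_1,e_2,e_3$ and centre $z_0=(1,1,1)/\sqrt3$ contains no puncture. We fix a lift of $\Delta$ to the universal cover $\tilde\Sigma$ and keep the same names for its points. Let $\tilde\delta_j$ be the lift of $\delta_j$ that fixes~$e_j$. Put $I_j=\int_{z_0}\theta_j$ and $I=(I_1,I_2,I_3)\colon\tilde\Sigma\to\C^3$. For a deck transformation $\gamma$ we have $I\circ\gamma=I+2\pi i\,m(\gamma)$. By the residue theorem, $m$ is a homomorphism onto~$L$.

\begin{lemma}\label{lem:sphere}
The following statements hold.
\begin{enumerate}
\item The map $I$ is an immersion. If $I(z)=I(z')$, then $z'=\gamma z$ with $m(\gamma)=0$.
\item $I_3(e_2)-I_3(e_1)=\pm\pi i$.
\item Every deck transformation is a word in $\tilde\delta_1,\tilde\delta_2,\tilde\delta_3$.
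\item The differential $\sum\omega^j\theta_j^2$ vanishes identically for exactly one of the two complex structures on~$S^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be a meromorphic function of degree one on $S^2$ whose zero and pole are punctures. Then $df/f$ is a linear combination of the $\theta_j$, and it has no zeros. So $I$ is an immersion, and $I(z)=I(z')$ implies $f(z)=f(z')$. Hence $z'=\gamma z$ for some $\gamma$, and then $m(\gamma)=0$.

(2) The great circle through $e_1$ and $e_2$ bounds a hemisphere in which $\theta_3$ has two poles, both with residue~$1$. The integral of $\theta_3$ over this circle is therefore $\pm4\pi i$. The map $\delta_3$ preserves both $\theta_3$ and the direction of the circle, while $\delta_1$ reverses both. So the four quarter circles contribute equally.

(3) The surface $\Sigma$ deformation retracts onto the edge graph of the spherical tetrahedron with vertices $-\epsilon/\sqrt3$. The preimage of this graph in $\tilde\Sigma$ is thus connected. The group of all lifts of $1,\delta_1,\delta_2,\delta_3$ acts freely on its vertices. The edges at the vertex $z_0$ have midpoints $e_1,e_2,e_3$, so the $\tilde\delta_j$ move $z_0$ to its three neighbours. By connectedness they generate a subgroup that is transitive on the vertices, and this must be the whole group.

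(4) The differentials $Q_\pm=\sum\omega^{\pm j}\theta_j^2$ have at most simple poles at the four punctures, because $\sum\omega^j=0$. Such quadratic differentials form a space of dimension one. Since $\rho^*Q_\pm=\omega^{\pm1}Q_\pm$, one of the two vanishes. If both did, we would have $\theta_1^2=\theta_2^2$, which is false. Changing the complex structure replaces $\theta_j$ by $\bar\theta_j$, and hence $Q_+$ by $\overline{Q_-}$.
\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3=\diag(1,-1)$ be the Pauli matrices, so that $\sigma_j^2=1$ and $\sigma_j\sigma_{j+1}=i\sigma_{j+2}$. They are orthonormal for the bilinear form $\ip AB=\frac12\tr(AB)$. The torus $T=\R^3/L$ acts on $\nks$ by
\[
\tau\cdot[a_1,a_2,a_3]=[e^{\pi i\tau_1\sigma_1}a_1,e^{\pi i\tau_2\sigma_2}a_2,e^{\pi i\tau_3\sigma_3}a_3].
\]
For $t\in\R$ and $y\in\W_+$ we define
\[
x^0=\tfrac13(\lambda^{-1}+1+\lambda),\qquad x=x^0+\lambda^{-1}(\lambda^3-1)y,\qquad x_j(\lambda)=x(\omega^j\lambda),
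\]
and we consider the one-form
\[
\eta=t\,(x_1\sigma_1\theta_1+x_2\sigma_2\theta_2+x_3\sigma_3\theta_3).
\]
Since $x(1)=1$ and $x(\omega)=x(\omega^2)=0$, we have
\begin{equation}\label{eq:abelian}
\eta(\lambda_j)=t\sigma_j\theta_j .
\end{equation}

\begin{proposition}\label{prop:monodromy}
For small $t$ there are $y(t)\in\W_+$ and $U(t)\in\LL$, smooth in $t$ and with $y(0)=0$ and $U(0)=1$, with the following property. If $\Psi\colon\tilde\Sigma\to\LL$ solves $d\Psi=\Psi\eta$ and $\Psi(z_0)=U$, then $\phi=\Pi\circ\Psi$ satisfies
\begin{equation}\label{eq:period}
\phi\circ\gamma=\bigl(2t\,m(\gamma)\bigr)\cdot\phi
\end{equation}
for every deck transformation $\gamma$. Moreover, $x_1^2+x_2^2+x_3^2=1$.
\end{proposition}
\begin{proof}
Let $\hat\Psi$ be the solution with $\hat\Psi(z_0)=1$. As the solution of a linear equation in a Banach algebra, it depends analytically on $(t,y)$. We have
\begin{equation}\label{eq:expansion}
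\hat\Psi=1+t\sum x_jI_j\sigma_j+O(t^2),\qquad\hat\Psi(\lambda_j)=e^{tI_j\sigma_j}.
\end{equation}
Put $N_j=\hat\Psi(e_j)\sigma_j\hat\Psi(e_j)^{-1}$. By \eqref{eq:sym}, $\delta_j^*\eta=\sigma_j\eta\sigma_j$. Therefore
\begin{equation}\label{eq:N}
\hat\Psi\circ\tilde\delta_j=N_j\hat\Psi\sigma_j,
\end{equation}
as both sides solve the same equation and agree at~$e_j$. Choose $R\in SU(2)$ with $R\sigma_jR^{-1}=\sigma_{j+1}$. Then $\rho^*\eta(\lambda)=R\eta(\omega\lambda)R^{-1}$. Since $\rho$ preserves $\Delta$ and fixes $z_0$, it follows that $N_{j+1}(\lambda)=RN_j(\omega\lambda)R^{-1}$. Also $\ip{N_j}{N_j}=1$. So all the products $\ip{N_j}{N_l}$ are real as soon as $\ip{N_1}{N_2}$ is real.

We now choose $y$ to achieve this. With the sign from Lemma~\ref{lem:sphere}(2), the first formula in \eqref{eq:expansion} gives
\[
\ip{N_1}{N_2}=\pm\pi i\,t\,x\,\ip{\sigma_1}{[\sigma_3,\sigma_2]}+O(t^2)=\pm2\pi t\,x+O(t^2).
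\]
The second formula shows that $\ip{N_1}{N_2}$ vanishes at $\lambda_1$ and $\lambda_2$ and equals $\pm\sin2\pi t$ at $\lambda_3=1$. Thus
\[
G(t,y)=\pm\ip{N_1}{N_2}/\sin 2\pi t
\]
extends analytically to $t=0$ with $G(0,y)=x$, and $G-x^0$ always vanishes at the cube roots of unity. For $|a|=1$ we have $\|(\lambda^n-a^n)/(\lambda-a)\|\leq2^{|n|+1}$, so division by $\lambda-a$ is bounded on the elements of $\W$ that vanish at~$a$. Hence
\[
G=x^0+\lambda^{-1}(\lambda^3-1)H,
\]
where $H(t,y)\in\W$ is analytic and $H(0,y)=y$. As $x^0$ is real,
\[
G-G^*=\lambda^{-1}(\lambda^3-1)(H+\lambda^{-1}H^*).
\]
The coefficients of $\lambda^n$ and $\lambda^{-1-n}$ in $H+\lambda^{-1}H^*$ are complex conjugate. So $G$ is real if and only if the projection of $H+\lambda^{-1}H^*$ to $\W_+$ vanishes. At $t=0$ this projection equals~$y$. The implicit function theorem in real Banach spaces therefore gives a smooth solution $y(t)$ with $y(0)=0$.

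Next we construct $U$. The matrix $(\ip{N_j}{N_l})$ is now real and close to the identity. We can thus apply the Gram--Schmidt process to $N_1,N_2,N_3$ over $\W$, with real coefficients. It gives an orthonormal triple $f_j=\sigma_j+O(t)$. The adjoint representation $SL(2,\C)\to SO(3,\C)$ has an analytic local inverse, so there is a smooth $U(t)=1+O(t)$ in $\LL$ with $Uf_jU^{-1}=\sigma_j$. Each $UN_jU^{-1}$ is a real combination of the Pauli matrices and has square~$1$. Hence it is unitary for $|\lambda|=1$.

Put $\Psi=U\hat\Psi$ and write $\Psi\circ\gamma=M_\gamma\Psi$ with $M_\gamma\in\LL$. If a word in the $\delta_j$ is the identity, then the corresponding product of the $\sigma_j$ is a scalar of modulus one. So \eqref{eq:N} and Lemma~\ref{lem:sphere}(3) show that $M_\gamma\in\LL_u$. At $\lambda=\lambda_j$, the matrix $N_j$ equals $\sigma_j$ and is orthogonal to the other two, by~\eqref{eq:expansion}. Thus $f_j(\lambda_j)=\sigma_j$, and $U(\lambda_j)$ commutes with~$\sigma_j$. It follows that $M_\gamma(\lambda_j)=\exp(2\pi i\,t\,m_j(\gamma)\sigma_j)$, and \eqref{eq:equiv} gives~\eqref{eq:period}.

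Finally, $S=\sum x_j^2$ lies in $\lambda^{-2}\W_+$ and is invariant under $\lambda\mapsto\omega\lambda$, so $S\in\W_+$. The residues of $\eta$ have eigenvalues $\pm t\sqrt S$, so the monodromy around a puncture has eigenvalues $\exp(\pm2\pi i\,t\sqrt S)$. For $t\neq0$, unitarity forces $S$ to be real. A real element of $\W_+$ is constant, and $S(1)=1$. The case $t=0$ follows by continuity.
\end{proof}

From now on $y=y(t)$. We turn to a puncture $\epsilon/\sqrt3$, where $\eta$ has residue $tA$ with
\[
A=\sum\epsilon_jx_j\sigma_j=\sum_{n\geq-1}\hat x_n\lambda^nB_n,\qquad B_n=\sum_j\epsilon_j\omega^{jn}\sigma_j.
\]
The matrix $B_n$ depends only on $n$ modulo $3$. We have $B_0^2=3$, $B_1=B_{-1}^\dagger$ and $\tr(B_1B_{-1})=6$, and $\epsilon_1\epsilon_2\epsilon_3=-1$ gives $[B_0,B_{-1}]=2\sqrt3B_{-1}$. So there is a special unitary basis of $\C^2$ in which $B_0=\sqrt3\diag(1,-1)$ and $B_{-1}=\sqrt6\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. In this basis
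\[
A=\begin{pmatrix}a&\lambda^{-1}b\\ \lambda c&-a\end{pmatrix},\qquad a,b,c\in\W_+,\qquad a^2+bc=1.
\]
At $t=0$ we have $a=1/\sqrt3$ and $b=c=\sqrt{2/3}$. For $w\in\C$ put
\[
V=\begin{pmatrix}1&0\\ \lambda c/(1+a)&1\end{pmatrix}\in\LL_+,\qquad
\Omega_t(w)=V\begin{pmatrix}1&\frac12\lambda^{-1}b(w-1)\\0&1\end{pmatrix}.
\]
Since $V^{-1}AV=\left(\begin{smallmatrix}1&\lambda^{-1}b\\0&-1\end{smallmatrix}\right)$, we find for $w\neq0$ and any choice of $\log w$ that
\begin{equation}\label{eq:Omega}
w^{A/2}=\Omega_t(w)\diag(w^{1/2},w^{-1/2})V^{-1}\in\Omega_t(w)\LL_+ .
\end{equation}
The model for our surfaces near the puncture is the disc
\[
s(w)=\Pi(\Omega_0(w)),\qquad|w|\leq1 .
\]
By Lemma~\ref{lem:dpw}, $s$ is an almost complex immersion.

To separate the $T$-orbits we use the map $\mu\colon\nks\to\R^3$ given by
\[
\mu([a_1,a_2,a_3])=\bigl(\ip{\nu_2}{\nu_3},\ip{\nu_3}{\nu_1},\ip{\nu_1}{\nu_2}\bigr),\qquad\nu_j=a_j^{-1}\sigma_ja_j
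\]
(compare the multi-moment map in~\cite{dixon}). It is well defined and $T$-invariant, and $\mu(o)=0$. We write $T=T_\epsilon\times T'$, where $T_\epsilon$ is the circle $\R\epsilon/\Z\epsilon$ and $T'$ is the 2-torus spanned by two other elements of~$\EE$.

\begin{lemma}\label{lem:cap}
We have $\mu(s(w))=-\chi(|w|)\,\epsilon$, where $\chi$ is smooth, $\chi(0)=1$, $\chi(1)=0$ and $\chi'<0$ on $(0,1]$. The map
\[
\Theta\colon T'\times\{|w|\leq1\}\to\nks\colon(\tau,w)\mapsto\tau\cdot s(w)
\]
is an embedding. Moreover, $T$ acts freely at~$o$.
\end{lemma}
\begin{proof}
Throughout the proof $t=0$. Write $a=\cos2\beta$ and $b=c=\sin2\beta$ with $0<\beta<\pi/4$, and let $d=\diag(\lambda,1)$. The loops $A$ and $\Omega_0(w)$ arise from their values at $\lambda=1$ by the conjugation $Y\mapsto d^{-1}Yd$. Factor the value of $\Omega_0(w)$ at $\lambda=1$ as $ul$, with $u\in SU(2)$ and $l$ lower triangular. Then $d^{-1}ld\in\LL_+$, so $F=d^{-1}ud$ is a unitary factor of~$\Omega_0(w)$.

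The second column of $u$ is proportional to that of $ul$, which is
\[
w\sin\beta\begin{pmatrix}\cos\beta\\ \sin\beta\end{pmatrix}+\cos\beta\begin{pmatrix}-\sin\beta\\ \cos\beta\end{pmatrix}.
\]
These two column vectors are orthonormal eigenvectors of $A(1)$, with eigenvalues $1$ and~$-1$. Hence $u^{-1}A(1)u$ has diagonal $(\cos\alpha,-\cos\alpha)$, where $\alpha=2\arctan(|w|\tan\beta)$. As $A(\lambda_j)=\epsilon_j\sigma_j$, at the point $s(w)$ we have
\[
\epsilon_j\nu_j=d(\lambda_j)^{-1}\,u^{-1}A(1)u\,d(\lambda_j).
\]
These are three unit vectors in the Euclidean space of traceless Hermitian matrices. They make the angle $\alpha$ with a fixed axis and differ by rotations through $2\pi/3$ about it. Their mutual inner products are therefore $\chi=\frac12(3\cos^2\alpha-1)$. As $|w|$ runs from $0$ to $1$, $\cos\alpha$ decreases from $1$ to $1/\sqrt3$. Together with $\epsilon_1\epsilon_2\epsilon_3=-1$, this proves the first assertion.

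An element $\tau$ fixes $[a_1,a_2,a_3]$ if and only if $e^{\pi i\tau_j\nu_j}$ is independent of~$j$. Unless the $\nu_j$ are collinear, the common value must be $\pm1$, and then $\tau\in L$. So $T$ acts freely at $o$ and at $s(w)$ for $w\neq0$. At $s(0)$ the three vectors $\epsilon_j\nu_j$ coincide, and the stabilizer is~$T_\epsilon$. For real $\vartheta$ the loop $e^{\pi i\vartheta A}$ lies in $\LL_u$, so \eqref{eq:equiv} and \eqref{eq:Omega} give
\begin{equation}\label{eq:rot}
s(e^{2\pi i\vartheta}w)=(\vartheta\epsilon)\cdot s(w).
\end{equation}

Suppose that $\tau\cdot s(w)=s(w')$ with $\tau\in T'$. Applying $\mu$ gives $|w|=|w'|$. By \eqref{eq:rot} and the description of the stabilizers, $\tau\in T_\epsilon$. Hence $\tau=0$, and then $w=w'$. So $\Theta$ is injective.

At $w\neq0$, the directions of $T'$ and the angular direction span the tangent space of the three-dimensional orbit. The differential $d\mu$ vanishes on this space but not on the radial direction. At $w=0$, the circle $T_\epsilon$ fixes the tangent vectors of the two-dimensional orbit and rotates the tangent plane of $s$, so these planes meet only in~$0$. Hence $\Theta$ is an immersion.
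\end{proof}

We now take $t=1/(2k)$, where $k\geq4$ is a large integer. Let $\Sigma_k$ be the quotient of $\tilde\Sigma$ by $m^{-1}(kL)$. It is a covering of $\Sigma$ with deck group $L/kL$, which we identify with $\Gamma_k=(\frac1kL)/L\subset T$. By~\eqref{eq:period}, $\phi$ descends to a $\Gamma_k$-equivariant map on~$\Sigma_k$. Let $M_k\to S^2$ be the compact branched covering that completes~$\Sigma_k$. Each $\epsilon$ has order $k$ in $L/kL$, so there are $k^2$ points over each puncture. The Euler characteristic of $M_k$ is thus $-2k^3+4k^2$, and its genus is $k^3-2k^2+1$.

Around each puncture we fix a coordinate $\zeta$ that vanishes there, such that the four discs $|\zeta|\leq2$ are defined and disjoint.

\begin{lemma}\label{lem:ends}
The map $\phi$ extends smoothly to $M_k$. Over the disc $|\zeta|\leq1$ around $\epsilon/\sqrt3$ we have, uniformly,
\begin{equation}\label{eq:mu}
\mu\circ\phi=-\chi(|\zeta|^{1/k})\,\epsilon+O(1/k).
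\end{equation}
There is an $r>0$ such that, for all large $k$, $\phi$ is an injective immersion on the full preimage in $M_k$ of each disc $|\zeta|\leq r$.
\end{lemma}
\begin{proof}
Write $\eta=t(A/\zeta+\sum_{n\geq0}\eta_n\zeta^n)\,d\zeta$. The sum $\sum\|\eta_n\|$ is bounded as $t\to0$. The function $\zeta^{tA}Y$, with $Y=\sum_{n\geq0}Y_n\zeta^n$ and $Y_0=1$, solves the equation for $\Psi$ if
\[
nY_n+t[A,Y_n]=t\sum_{l<n}Y_l\,\eta_{n-1-l},\qquad n\geq1.
\]
For small $t$ this determines the $Y_n$, and $n\|Y_n\|\leq2t\sum_{l<n}\|Y_l\|\|\eta_{n-1-l}\|$. Summing over $n$ gives $\sum n\|Y_n\|=O(t)$. Fix a component of the preimage of the punctured disc in $\tilde\Sigma$, and a branch of $\log\zeta$ on it. There $\Psi=C\zeta^{tA}Y$ with $C\in\LL$, and evaluating at $\log\zeta=0$ shows that $C=1+O(t)$.

The function $w=\zeta^{1/k}$ is a coordinate on $M_k$ at one of the points over the puncture, and $\zeta^{tA}=w^{A/2}$. By \eqref{eq:Omega},
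\[
\phi(w)=\Pi\bigl(C\,Z(w)\,\Omega_t(w)\bigr),\qquad Z(w)=w^{A/2}\,Y(w^k)\,w^{-A/2}.
\]
Since $A^2=1$, we have $w^{A/2}=\frac12(1+A)w^{1/2}+\frac12(1-A)w^{-1/2}$. Conjugation by this matrix only introduces the factors $w^{-1}$, $1$ and~$w$. Hence $Z$ is holomorphic at $w=0$, which gives the smooth extension there, and by equivariance at all the other points. As $kt=\frac12$, we also get for $|w|\leq1$
\[
Z=1+O(t),\qquad Z_w=O(|w|^{k-2}).
\]
Furthermore $\Omega_t-\Omega_0$ and its derivative in $w$ are $O(t)$. The first two derivatives of $\Pi$ are bounded near the compact set $\{\Omega_0(w)\mid|w|\leq1\}$. Regarding $\nks$ as a subset of $\R^8$, we conclude that
\begin{equation}\label{eq:C1}
\phi-s=O(t),\qquad d\phi-ds=O(t+|w|^{k-2})
\end{equation}
uniformly for $|w|\leq1$. Lemma~\ref{lem:cap} and the invariance of $\mu$ now give~\eqref{eq:mu}.

Since $\Theta$ is an embedding of a compact manifold, there is a $c_0>0$ such that $|\Theta(v)-\Theta(v')|\geq c_0\operatorname{dist}(v,v')$ for the flat product metric. Put $\Theta_k(\tau,w)=\tau\cdot\phi(w)$ on the geodesically convex set $T'\times\{|w|^k\leq r\}$, where $r<1$. The action of $T$ on $\R^8$ is linear and $k\geq4$, so \eqref{eq:C1} shows that $\Theta_k-\Theta$ has Lipschitz constant $O(t+\sqrt r)$. Fix $r$ so small that this is less than $c_0/2$ for all large~$k$. Then $\Theta_k$ is an injective immersion. The preimage of $|\zeta|\leq r$ in $M_k$ consists of the $k^2$ translates of the disc $|w|^k\leq r$ by $\Gamma_k\cap T'$. On this set $\phi$ is a restriction of $\Theta_k$, which completes the proof.
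\end{proof}

\begin{theorem}\label{thm:genus}
For all sufficiently large $k$, the map $\phi\colon M_k\to\nks$ is an almost complex embedding of a compact surface of genus $k^3-2k^2+1$. Its differential $\Lambda\,dz^2$ vanishes identically for exactly one of the two complex structures on~$S^2$.
\end{theorem}
\begin{proof}
The coefficient of $\lambda^{-1}$ in $\eta$ is $t\hat x_{-1}\sum\omega^{-j}\sigma_j\theta_j$, and $\hat x_{-1}=\frac13+O(t)$. By Lemma~\ref{lem:sphere}(1) it has no zeros. So Lemma~\ref{lem:dpw} shows that $\phi$ is an almost complex immersion on $\Sigma_k$, with
\[
\Lambda\,dz^2=-6t^2\hat x_{-1}^2\sum\omega^{j}\theta_j^2 .
\]
The assertion about $\Lambda$ now follows from Lemma~\ref{lem:sphere}(4). At the remaining points of $M_k$, the map $\phi$ is an immersion by Lemma~\ref{lem:ends} and almost complex by continuity.

It remains to prove injectivity. Suppose that for a sequence $k\to\infty$ there are points $v_k\neq v_k'$ of $M_k$ with $\phi(v_k)=\phi(v_k')$. We may assume that their projections to $S^2$ converge to points $v$ and~$v'$.

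On compact subsets of $\tilde\Sigma$ we have $\phi=o+O(t)$. So if $v\in\Sigma$, then $k\mu(\phi(v_k))$ is bounded. If instead $v=\epsilon/\sqrt3$, then \eqref{eq:mu} gives $k\mu(\phi(v_k))=-c_k\epsilon+O(1)$, where $c_k=k\chi(|\zeta(v_k)|^{1/k})$. For every $r'\in(0,1)$,
\[
\liminf c_k\geq\lim k\chi\bigl((r')^{1/k}\bigr)=\chi'(1)\log r',
\]
so $c_k\to\infty$. The same alternatives apply to $v'$. Hence either $v$ and $v'$ are the same puncture, or both lie in~$\Sigma$.

\textbf{Case 1: $v=v'$ is a puncture.} For large $k$, both $v_k$ and $v_k'$ lie over the disc $|\zeta|\leq r$. This contradicts Lemma~\ref{lem:ends}.

\textbf{Case 2: $v,v'\in\Sigma$.} Lift the projections of $v_k$ and $v_k'$ to convergent sequences $z_k$ and $z_k'$ in~$\tilde\Sigma$. After moving both $v_k$ and $v_k'$ by an element of $\Gamma_k$, we may assume that $z_k$ lies over~$v_k$. Choose $\gamma_k$ such that $\gamma_kz_k'$ lies over $v_k'$ and $m_k=m(\gamma_k)$ is as short as possible in its class modulo~$kL$. Then
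\[
\phi(z_k)=(m_k/k)\cdot\phi(z_k').
\]
The distance from $o$ to $(m_k/k)\cdot o$ is therefore $O(1/k)$. By Lemma~\ref{lem:cap} the map $\tau\mapsto\tau\cdot o$ is an embedding of $T$, so $m_k$ is bounded. Along a subsequence $m_k$ is constant, and we can take $\gamma_k$ constant as well. After replacing $z_k'$ by $\gamma_kz_k'$, we have convergent sequences $z_k\to z$ and $z_k'\to z'$ that lie over $v_k$ and~$v_k'$.

The map $\phi$ depends smoothly on $t$ and on the point of $\tilde\Sigma$, and it equals $o$ for $t=0$. So \eqref{eq:expansion} and Lemma~\ref{lem:dPi} give
\[
\frac{\phi-o}{t}\longrightarrow d\Pi\bigl(U'(0)\bigr)+\ell\circ I,\qquad \ell(I)=d\Pi\Bigl(\frac1{3\lambda}\sum\omega^{-j}I_j\sigma_j\Bigr),
\]
in $C^1$ on compact subsets of $\tilde\Sigma$, and the real linear map $\ell$ is injective. It follows that $I(z)=I(z')$. By Lemma~\ref{lem:sphere}(1), $z'=\gamma z$ with $m(\gamma)=0$. The point $\gamma^{-1}z_k'$ still lies over $v_k'$, so we may assume that $z=z'$. The limit map is an immersion and the convergence is $C^1$. Hence $\phi$ is injective on a fixed neighbourhood of $z$ for all large~$k$. This gives $z_k=z_k'$ and so $v_k=v_k'$, a contradiction.
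\end{proof}

\begin{remark}
After rescaling $g$, the cone over $\nks$ has holonomy $G_2$. The cones over the surfaces of Theorem~\ref{thm:genus} are associative submanifolds of it. They are embedded away from the vertex, and their links have unbounded genus.
\end{remark}

\end{document}
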